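\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\Tr}{\operatorname{trace}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\MKd}{\operatorname{dist_{MK,2}}}
\newcommand{\MK}{MK^\eps_2}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\begin{document}

\title[Quantum Mean Field Limit and Newton's Law]{On the Quantum Mean Field Limit\\ and Newton's Law}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Golse, Mouhot and Paul [Commun. Math. Phys. \textbf{343} (2016), 165--205] have compared the $N$-body Schr\"odinger and Hartree dynamics, uniformly in the Planck constant, by means of a quantum analogue of the quadratic Monge-Kantorovich distance. We give a short proof of their inequality, with smaller constants. A coupling of the initial data defines a curve $\gamma$ in a Hilbert space. The transport cost is $\|\gamma\|^2+\|\dot\gamma\|^2$, and Newton's law yields $\|\ddot\gamma\|\le L\|\gamma\|+M$, where $L$ and $M$ are the Lipschitz constant and the sup norm of the interaction force. The proof needs no commutator with the cost operator, no symmetric coupling, no T\"oplitz calculus and no moment assumption.
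\end{abstract}

\keywords{Schr\"odinger equation, Hartree equation, Mean field limit, Classical limit, Heisenberg picture, Monge-Kantorovich distance}

\subjclass[2020]{82C10, 35Q55 (81Q20, 49Q22)}

\maketitle

\section{Statement of the problem}

Consider $N$ identical quantum particles in $\bR^d$, coupled by a pair potential of strength $1/N$. In dimensionless variables, with $\eps>0$ the rescaled Planck constant, their density operator obeys
\begin{equation}\label{NBody}
i\eps\partial_t\rho_N=\Big[-\tfrac12\eps^2\sum_{j=1}^N\Delta_{x_j}+\frac1{2N}\sum_{j,k=1}^NV(x_j-x_k)\,,\,\rho_N\Big]\,,\qquad\rho_N(0)=\rho_N^{in}\,.
\end{equation}
Throughout the paper, $V\in C^1(\bR^d)$ is real-valued and
\begin{equation}\label{HypV}
V(-z)=V(z)\,,\qquad M:=\|\nabla V\|_{L^\infty}<\infty\,,\qquad L:=\Lip(\nabla V)<\infty\,.
\end{equation}

\subsection{The mean field limit}

For large $N$ and nearly factorized data, each particle is described approximately by the Hartree equation
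\begin{equation}\label{Hartree}
i\eps\partial_t\rho=\big[-\tfrac12\eps^2\Delta+V_\rho\,,\,\rho\big]\,,\qquad\rho(0)=\rho^{in}\,,
\end{equation}
where
\[
V_\rho(t,x):=\int_{\bR^d}V(x-z)f(t,z)dz\,,\qquad f(t,z):=\rho(t,z,z)\,.
\]
(If $V$ is unbounded, replace $V(x-z)$ with $V(x-z)-V(z)$. This makes the integral converge and does not affect the commutator.) For fixed $\eps$, the approximation is justified in \cite{Spohn,BGM,RodSch,Pickl}, among other works. The trace norm rates obtained there deteriorate as $\eps\to0$.

\subsection{Uniformity in the classical limit}

In classical mechanics, the mean field limit is proved by comparing trajectories \cite{BraunHepp,Dobrushin,Sznitman}. Golse, Mouhot and Paul \cite{GMP} recast this comparison in Eulerian form, so as to do without trajectories, and then quantized the resulting computation. They obtained in this way an estimate for \eqref{NBody}--\eqref{Hartree} whose constants do not depend on $\eps$.

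Our purpose is to show that the trajectories can be kept, and that the proof is much shorter if they are. The classical argument regards the relative position of the two systems as a curve in a Hilbert space, and uses only a bound on its acceleration. The Heisenberg picture supplies such a curve in quantum mechanics.

\section{Main result}\label{S-Main}

Let $\cD(\bR^m)$ be the set of nonnegative operators with trace $1$ on $L^2(\bR^m)$. An element $\rho_N$ of $\cD(\bR^{dN})$ is \emph{symmetric} if it commutes with the permutations of the $N$ particles. Its partial trace over the last $N-n$ particles is written $\rho_N^{\mathbf n}$.

We first say what is meant by a solution. Let $W(t,w)$ be real-valued and continuous on $\bR\times\bR^m$, with $\nabla_wW$ bounded and continuous, and set
\[
\cS_W:=\partial_t-\tfrac{i\eps}2\Delta+\tfrac i\eps W\,.
\]
The linear Schr\"odinger equation is well posed in $L^2$, in the following sense.\footnote{For bounded $W$, this is the Dyson expansion about the free group. In general, mollification in $w$ splits $W$ into a bounded part and a part whose $w$-derivatives of all positive orders are bounded. The latter has a unitary propagator preserving the Schwartz class \cite{Fujiwara1,Fujiwara2}, which takes the place of the free group.} There is a strongly continuous family of unitary operators $U(t)$, the \emph{propagator} of $W$, such that, for all $\phi,g\in C(\bR;L^2(\bR^m))$,
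\begin{equation}\label{Duhamel}
\cS_W\phi=g\ \hbox{ as distributions}\iff U(t)^*\phi(t)=\phi(0)+\int_0^tU(s)^*g(s)ds\ \hbox{ for all }t\,.
\end{equation}
This is the only result that we take from the literature. The solution of \eqref{NBody} is $\rho_N(t)=u_N(t)\rho_N^{in}u_N(t)^*$, where $u_N$ is the propagator of the $N$-body potential. It is symmetric if $\rho_N^{in}$ is, since $u_N(t)$ commutes with permutations. A solution of \eqref{Hartree} is a trace norm continuous curve such that $\rho(t)=u(t)\rho^{in}u(t)^*$, where $u$ is the propagator of $V_\rho$.

Next we recall the quantity introduced in \cite{GMP}. For a self-adjoint operator $A$ and a density operator $R$, set
\[
\Tr(A^2R):=\sup_{k>0}\,\Tr(\min(A^2,k)R)\in[0,+\infty]\,.
\]
By monotone convergence, this expression is affine in $R$, and
\begin{equation}\label{HS}
\Tr(A^2SS^*)=\|AS\|_2^2\,,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. The right hand side is $+\infty$ unless $S$ takes its values in the domain of $A$. The choice $S=R^{1/2}$ gives the convention $\Tr(R^{1/2}A^2R^{1/2})$ of \cite{GMP}, the product being read as a quadratic form.

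\begin{Def}
Let $Q_a$ and $P_a$, for $1\le a\le m$, be the components of
\[
Q:=X-Y\,,\qquad P:=-i\eps(\nabla_X-\nabla_Y)\,,
\]
acting on $L^2(\bR^m_X\times\bR^m_Y)$. The cost of $R\in\cD(\bR^{2m})$ is
\[
\cC(R):=\sum_{a=1}^m\big(\Tr(Q_a^2R)+\Tr(P_a^2R)\big)\,.
\]
For $\sigma,\sigma'\in\cD(\bR^m)$, let $\cQ(\sigma,\sigma')$ be the set of their couplings, i.e. of those $R\in\cD(\bR^{2m})$ whose partial traces over $Y$ and over $X$ are $\sigma$ and $\sigma'$ respectively. Then
\[
\MK(\sigma,\sigma')^2:=\inf_{R\in\cQ(\sigma,\sigma')}\cC(R)\,.
\]
\end{Def}

\begin{Def}
For $z=(q,p)\in\bR^{2m}$ and for a Borel probability measure $\mu$ on $\bR^{2m}$, set
\[
|z\rangle(x):=(\pi\eps)^{-m/4}e^{-|x-q|^2/2\eps}e^{ip\cdot x/\eps}\,,\qquad T[\mu]:=\int|z\rangle\langle z|\,\mu(dz)\,.
\]
We call $T[\mu]\in\cD(\bR^m)$ the T\"oplitz operator at scale $\eps$ with symbol $(2\pi\eps)^m\mu$.
\end{Def}

Finally, $\MKd(\mu,\mu')^2$ is the infimum of $\int|z-z'|^2\,\theta(dzdz')$ over the probability measures $\theta$ with marginals $\mu$ and $\mu'$.

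\begin{Thm}\label{T-Main}
Assume \eqref{HypV} and set $\lambda:=2+L$. Let $\eps>0$, let $\rho^{in}\in\cD(\bR^d)$, and let $\rho_N^{in}\in\cD(\bR^{dN})$ be symmetric. For all $1\le n\le N$ and $t\ge0$, the solutions of \eqref{NBody} and \eqref{Hartree} satisfy
\begin{equation}\label{Main1}
\frac1n\MK(\rho(t)^{\otimes n},\rho_N^{\mathbf n}(t))^2\le\frac{e^{\lambda t}}N\MK((\rho^{in})^{\otimes N},\rho_N^{in})^2+\frac{M^2}N\,\frac{e^{\lambda t}-1}\lambda\,.
\end{equation}
If $\rho^{in}=T[\mu]$ and $\rho_N^{in}=T[\mu_N]$, then
\begin{equation}\label{Main2}
\begin{aligned}
\frac1n\MK(\rho(t)^{\otimes n},\rho_N^{\mathbf n}(t))^2\le{}&\Big(2d\eps+\frac1N\MKd(\mu^{\otimes N},\mu_N)^2\Big)e^{\lambda t}
\\
&+\frac{M^2}N\,\frac{e^{\lambda t}-1}\lambda\,.
\end{aligned}
\end{equation}
\end{Thm}

Theorem 2.4 of \cite{GMP} consists of these two inequalities with $\Lambda=3+4L^2$ in place of $\lambda$, and with $M^2$ replaced by $8M^2$ in \eqref{Main1} and by $8nM^2$ in \eqref{Main2}. It follows from Theorem \ref{T-Main}, since $\lambda\le\Lambda$ and since $(e^{\lambda t}-1)/\lambda=\int_0^te^{\lambda s}ds$ increases with $\lambda$.

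The inequality of \cite{GMP} is an ingredient in the uniform in $\eps$ rates of \cite{GPP,GLW}. A uniform rate in another topology, for smoother potentials, is proved in \cite{GPEmp}. The method of \cite{GMP} is developed further in \cite{GPSemi,GPPert} and surveyed in \cite{Golse}. The most compact form of it known to us is the stability estimate for two potentials in section 5 of \cite{GPPert}. There, as in \cite{GMP}, one commutes the Hamiltonian with the second order operator $Q^2+P^2$, and bounds the resulting anticommutators by operator inequalities.

We keep three things from \cite{GMP}: the transport of a coupling by the product of the two dynamics, the splitting of the force into a Lipschitz term and a fluctuation, and the choice of coupling for T\"oplitz data. The simplifications are the following.

\smallskip
\noindent
(a) We differentiate the relative position $Q$ instead of the cost. Its acceleration is a bounded \emph{function} of $(X,Y)$, so that the only estimate needed is a classical one, Lemma \ref{L-Force}. The same boundedness settles in a few lines the domain questions that are left implicit in \cite{GMP}, assuming only that the initial cost is finite.

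\noindent
(b) Couplings are never symmetrized, and no symmetry of theirs has to be propagated. To pass from $N$ particles to $n$, we keep the $n$ cheapest ones.

\noindent
(c) Two computations of a mean and a variance replace the combinatorial lemma and the T\"oplitz calculus, which occupy the two appendices of \cite{GMP}.

\smallskip
These tools are not new in themselves. Section \ref{S-Classical} is a second order version of the synchronous coupling argument in \cite{Sznitman}, and (b) is the familiar superadditivity of transport costs. Lemma \ref{L-Newton} is a form of the Heisenberg equations; see \cite{RadinSimon,FrieseckeKoppen} for related rigorous statements, and \cite{Hepp} for the use of these equations in the classical limit. The work closest to (a) is section 3.1 of Cotler and Hern\'andez \cite{CH}, where the Heisenberg equations serve to bound the distance from a wave function to one classical trajectory. We have not found this point of view applied to quantum couplings or to the Hartree limit.

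Section \ref{S-Classical} contains two elementary lemmas, which together give the mean field limit in classical mechanics. Section \ref{S-Proof} applies the same lemmas, unchanged, to prove Theorem \ref{T-Main}.

\section{The Mean Field Limit in Classical Mechanics}\label{S-Classical}

Write $X=(x_1,\ldots,x_N)$ and $Y=(y_1,\ldots,y_N)$, and let $|\cdot|$ be the Euclidean norm. For a probability measure $f$ on $\bR^d$, define $G$ and $F_f$, with values in $(\bR^d)^N$, by
\[
G(Y)_j:=\frac1N\sum_{k=1}^N\nabla V(y_j-y_k)\,,\qquad F_f(X,Y)_j:=(\nabla V\star f)(x_j)-G(Y)_j\,.
\]
Thus $-F_f$ is the mean field force at $X$ minus the $N$-body force at $Y$.

\begin{Lem}\label{L-Force}
If $\nu$ is a probability measure on $\bR^{dN}_X\times\bR^{dN}_Y$ with first marginal $f^{\otimes N}$, then
\[
\|F_f\|_{L^2(\nu)}\le L\|X-Y\|_{L^2(\nu)}+M\,.
\]
\end{Lem}

\begin{proof}
One has $F_f(X,Y)=G(X)-G(Y)+F_f(X,X)$. Let $Z:=X-Y$ and $H\in(\bR^d)^N$. Since $\nabla V$ is odd,
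\[
\begin{aligned}
(G(X)-G(Y))\cdot H&=\frac1{2N}\sum_{j,k}\big(\nabla V(x_j-x_k)-\nabla V(y_j-y_k)\big)\cdot(h_j-h_k)
\\
&\le\frac L{2N}\sum_{j,k}|z_j-z_k|\,|h_j-h_k|\le L|Z||H|\,,
\end{aligned}
\]
by the Cauchy-Schwarz inequality and the bound $\sum_{j,k}|z_j-z_k|^2\le2N|Z|^2$. Hence $|G(X)-G(Y)|\le L|X-Y|$.

Now let $X$ have law $f^{\otimes N}$, and condition on $x_j$. The $N-1$ vectors $\nabla V(x_j-x_k)$ with $k\ne j$ are independent, bounded by $M$, and have mean $b:=(\nabla V\star f)(x_j)$. Since $\nabla V(0)=0$, the vector $F_f(X,X)_j$ has mean $b/N$ and variance at most $(N-1)M^2/N^2$. As $|b|\le M$, its mean square is at most $M^2/N$. Summing over $j$ gives $\|F_f(X,X)\|_{L^2(\nu)}\le M$.
\end{proof}

\begin{Lem}\label{L-Curve}
Let $\gamma$ be a $C^2$ curve in a Hilbert space such that $\|\ddot\gamma\|\le L\|\gamma\|+M$. Then $D:=\|\gamma\|^2+\|\dot\gamma\|^2$ satisfies
\[
D(t)\le e^{\lambda t}D(0)+M^2\,\frac{e^{\lambda t}-1}\lambda\,,\qquad t\ge0\,.
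\]
\end{Lem}

\begin{proof}
Apply Gronwall's inequality to
\[
\dot D=2\operatorname{Re}\langle\dot\gamma,\gamma+\ddot\gamma\rangle\le2(1+L)\|\gamma\|\|\dot\gamma\|+2M\|\dot\gamma\|\le(2+L)D+M^2\,.\qedhere
\]
\end{proof}

To see how these lemmas are used, let $X(t)$ consist of $N$ independent random characteristics of the Vlasov equation, and let $f(t)$ be the law of $x_1(t)$. Let $Y(t)$ be the classical $N$-body trajectory with the same initial positions and velocities. Then $\gamma:=X-Y$ is a curve in the space of square integrable random vectors, and $\ddot\gamma=-F_{f(t)}(X,Y)$. By the two lemmas, the mean square phase space distance per particle is at most $M^2(e^{\lambda t}-1)/(\lambda N)$.

\section{Proof of Theorem \ref{T-Main}}\label{S-Proof}

We work in $L^2(\bR^{dN}_X\times\bR^{dN}_Y)$ and write $w=(X,Y)$. Set
\[
U(t):=u(t)^{\otimes N}\otimes u_N(t)\,,\qquad W(t,w):=\sum_{j=1}^NV_\rho(t,x_j)+\frac1{2N}\sum_{j,k=1}^NV(y_j-y_k)\,.
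\]
A tensor product of solutions solves the equation in which the potentials are added, so that $U$ is the propagator of $W$. Moreover
\[
F(t):=(\nabla_X-\nabla_Y)W(t,\cdot)=F_{f(t)}\,,
\]
and this function is bounded and continuous in $(t,w)$.

\subsection{Newton's law for the relative position}

\begin{Lem}\label{L-Newton}
Let $1\le a\le dN$. The intersection of the domains of $Q_a$ and $P_a$ is preserved by $U(t)$, and on this intersection
\begin{align}
U(t)^*P_aU(t)&=P_a-\int_0^tU(s)^*F_a(s)U(s)ds\,,\label{NewtonP}
\\
U(t)^*Q_aU(t)&=Q_a+\int_0^tU(s)^*P_aU(s)ds\,.\label{NewtonQ}
\end{align}
\end{Lem}

\begin{proof}
Let $e\in\bR^{2dN}$ be the vector such that $Q_a=e\cdot w$. Then $|e|^2=2$, while $P_a=-i\eps\partial_e$ and $F_a=\partial_eW$. Take $\psi^{in}$ in both domains and set $\psi(t):=U(t)\psi^{in}$. The two identities are formula \eqref{Duhamel} for the equations
\[
\cS_W(P_a\psi)=-F_a\psi\,,\qquad\cS_W(Q_a\psi)=P_a\psi\,.
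\]
To justify them, we approximate $P_a$ and $Q_a$ by bounded operators.

Denote by $\psi_h$ and $W_h$ the functions $\psi$ and $W$ evaluated at $w+he$. Then
\[
\phi_h:=-i\eps\,\frac{\psi_h-\psi}h\quad\hbox{ satisfies }\quad\cS_W\phi_h=-\frac{W_h-W}h\,\psi_h\,.
\]
As $h\to0$, one has $\phi_h(0)\to P_a\psi^{in}$ in $L^2$. The source term is uniformly bounded in $L^2$, and tends to $-F_a\psi$ in $L^2$ for each $t$. By \eqref{Duhamel} and dominated convergence, $\phi_h(t)$ converges in $L^2$. Its limit is $P_a\psi(t)$, since this is its limit as a distribution. This proves \eqref{NewtonP}, and shows that $P_a\psi\in C(\bR;L^2)$.

Next,
\[
\chi_h:=\frac{\sin(hQ_a)}h\,\psi\quad\hbox{ satisfies }\quad\cS_W\chi_h=\cos(hQ_a)P_a\psi+i\eps h\sin(hQ_a)\psi\,.
\]
Here $\chi_h(0)\to Q_a\psi^{in}$ in $L^2$, and the source term tends to $P_a\psi$ in $L^2$ for each $t$, with a locally uniform bound. The same passage to the limit proves \eqref{NewtonQ}.
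\end{proof}

\subsection{The curve defined by a coupling}

Let $R^{in}\in\cQ((\rho^{in})^{\otimes N},\rho_N^{in})$ have finite cost; if no such coupling exists, \eqref{Main1} is trivial. Since $U(t)$ is a tensor product of unitary operators,
\[
R(t):=U(t)R^{in}U(t)^*\in\cQ(\rho(t)^{\otimes N},\rho_N(t))\,.
\]
Set $S:=(R^{in})^{1/2}$. By \eqref{HS}, the range of $S$ lies in the domains of all the $Q_a$ and $P_a$, and the operators $Q_aS$ and $P_aS$ are Hilbert-Schmidt. Define
\[
\gamma(t):=U(t)^*Q\,U(t)S\,.
\]
Multiply \eqref{NewtonP} and \eqref{NewtonQ} on the right by $S$. The family $U(s)^*F_a(s)U(s)$ is bounded and strongly continuous, so that its product with $S$ is continuous in Hilbert-Schmidt norm. Therefore $\gamma$ is a $C^2$ curve in the Hilbert space of $dN$-tuples of Hilbert-Schmidt operators, and
\[
\dot\gamma(t)=U(t)^*P\,U(t)S\,,\qquad\ddot\gamma(t)=-U(t)^*F(t)U(t)S\,.
\]

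Let $\nu_t$ be the distribution of positions in the state $R(t)$, defined by $\int g\,d\nu_t=\Tr(gR(t))$ for each bounded Borel function $g$ of $w$. Its first marginal is $f(t)^{\otimes N}$. Since $R(t)=(U(t)S)(U(t)S)^*$, formula \eqref{HS} gives
\[
\|\gamma\|^2+\|\dot\gamma\|^2=\cC(R(t))\,,\qquad\|\gamma\|=\|X-Y\|_{L^2(\nu_t)}\,,\qquad\|\ddot\gamma\|=\|F_{f(t)}\|_{L^2(\nu_t)}\,.
\]
Thus $\|\ddot\gamma\|\le L\|\gamma\|+M$ by Lemma \ref{L-Force}, and Lemma \ref{L-Curve} yields
\begin{equation}\label{CostBound}
\cC(R(t))\le e^{\lambda t}\cC(R^{in})+M^2\,\frac{e^{\lambda t}-1}\lambda\,.
\end{equation}

\subsection{From $N$ particles to $n$ particles}

Fix $t$ and write $\cC(R(t))=c_1+\ldots+c_N$, where $c_j$ collects the components of $Q$ and $P$ acting on the pair $(x_j,y_j)$. Let $J$ be a set of $n$ indices with the smallest values of $c_j$, and trace out of $R(t)$ all the pairs with $j\notin J$. The resulting operator has cost $\sum_{j\in J}c_j$. It is a coupling of $\rho(t)^{\otimes n}$ and $\rho_N^{\mathbf n}(t)$, because $\rho_N(t)$ is symmetric. Hence
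\[
\frac1n\MK(\rho(t)^{\otimes n},\rho_N^{\mathbf n}(t))^2\le\frac1n\sum_{j\in J}c_j\le\frac1N\,\cC(R(t))\,.
\]
Using \eqref{CostBound} and taking the infimum over $R^{in}$ proves \eqref{Main1}.

\subsection{The case of T\"oplitz initial data}

For each probability measure $\theta$ with marginals $\mu^{\otimes N}$ and $\mu_N$, the operator
\[
R^{in}:=\int|z\rangle\langle z|\otimes|z'\rangle\langle z'|\;\theta(dzdz')
\]
is a coupling of $T[\mu^{\otimes N}]=T[\mu]^{\otimes N}$ and $T[\mu_N]$. In the Gaussian state $|z\rangle$, each position or momentum coordinate has variance $\eps/2$, and its mean is the corresponding coordinate of $z$. In the product state $|z\rangle\otimes|z'\rangle$, the vector $(Q,P)$ therefore has mean $z-z'$, and each of its $2dN$ components has variance $\eps$. Hence
\[
\cC(R^{in})=\int|z-z'|^2\,\theta(dzdz')+2dN\eps\,.
\]
Taking the infimum over $\theta$ shows that
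\[
\MK((\rho^{in})^{\otimes N},\rho_N^{in})^2\le\MKd(\mu^{\otimes N},\mu_N)^2+2dN\eps\,,
\]
so that \eqref{Main2} follows from \eqref{Main1}. Theorem \ref{T-Main} is proved.\qed

\begin{Rmk}
The bound on $\ddot\gamma$ gives a better exponent at little extra cost. Let $g$ solve $\ddot g=Lg+M$ with $g(0)=\|\gamma(0)\|$ and $\dot g(0)=\|\dot\gamma(0)\|$. By Taylor's formula, $v:=(\|\gamma\|-g)_+$ satisfies $v(t)\le L\int_0^t(t-s)v(s)ds$. Hence $\|\gamma\|\le g$, and then $\|\dot\gamma\|\le\dot g$, for $t\ge0$. If $L>0$, the left hand side of \eqref{Main1} is therefore at most
\[
\frac{C_L}N\,e^{2\sqrt L\,t}\big(\MK((\rho^{in})^{\otimes N},\rho_N^{in})^2+M^2\big)\,,
\]
where $C_L$ depends only on $L$.
\end{Rmk}

\end{document}
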